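\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fil}{\operatorname{fil}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\et}{\textnormal{\'et}}
\newcommand{\bk}{\mathrm{bk}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
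\title[Kato's filtration via strictness]{Kato's ramification filtration via strictness of de Rham--Witt operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krishna and Majumder filtered the de Rham--Witt complex of the complement of a simple normal crossing divisor in a regular $F$-finite $\F_p$-scheme. They proved that this filtration is good and that it computes Kato's ramification filtration on $p$-primary \'etale motivic cohomology. We give short proofs of both theorems. They follow from one fact: every operator built from $d$, $F$ and $V$ is strict for the filtration. The proofs do not need $F$-finiteness.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $K$ be a henselian discrete valuation field of characteristic $p>0$. Kato \cite{Kato} measured the wild ramification of classes in $H^{q+1}_\et(K,\Q_p/\Z_p(q))$ by an increasing filtration $\fil^\bk_n$, $n\ge0$. He showed that it is generated by symbols formed from Brylinski's filtration \cite{Bry} on Witt vectors, when vectors of all lengths are allowed.

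On the complement of a divisor in a regular scheme, one imposes Kato's condition at each generic point of the divisor. For $q=0$, Kerz and Saito \cite{KS} identified the resulting group with the hypercohomology of a two-term complex of filtered Witt vectors. Krishna and Majumder \cite{KM} obtained such a description for every $q$, by extending Brylinski's filtration to de Rham--Witt forms. Their results are the basis of the duality theorems in \cite{KM2}. The aim of this paper is to give a simpler proof of the two central theorems of \cite{KM}.

\subsection{The filtration on de Rham--Witt forms}
An \emph{snc-pair} $(X,E)$ is a Noetherian regular $\F_p$-scheme $X$ with a simple normal crossing divisor $E=E_1+\dots+E_r$. We write $j\colon U=X\setminus E\hookrightarrow X$, and $\Div_E(X)$ for the group of divisors supported on $E$. For $D=\sum n_iE_i$, put $D/p=\sum\fl{n_i/p}E_i$. A morphism $f\colon(X',E')\to(X,E)$ is a morphism of schemes with $f(U')\subset U$.

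Let $\fil_DW_m\sO_U\subset j_*W_m\sO_U$ consist of the Witt vectors $\sum_{s=0}^{m-1}V^s[a_s]$ with $a_s^{p^{m-1-s}}\in\sO_X(D)$ for all $s$. Following \cite[\S3]{KM}, define a subsheaf of $j_*W_m\Omega^q_U$ by
\begin{equation}\label{eq:def}
\fil_DW_m\Omega^q_U=\fil_DW_m\sO_U\cdot W_m\Omega^q_X(\log E)+d(\fil_DW_m\sO_U)\cdot W_m\Omega^{q-1}_X(\log E).
\end{equation}
The first theorem is \cite[Thm.~1.1]{KM}. In the terminology of that paper, (3) and (4) say that \eqref{eq:def} is a \emph{good filtered Witt complex}.

\begin{thm}\label{thm:A}
The sheaves \eqref{eq:def}, for $D\in\Div_E(X)$, are quasi-coherent $W_m\sO_X$-modules with the following properties.
\begin{enumerate}
\item They increase with $D$, and their union is $j_*W_m\Omega^q_U$.
\item For $q=0$ and $X$ the spectrum of a discrete valuation ring, they give Brylinski's filtration.
\item The maps $d$, $F$, $V$ preserve $\fil_D$, and $\fil_D\cdot\fil_{D'}\subset\fil_{D+D'}$.
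\item For $m\ge1$ and $q\ge0$ there is an exact sequence
\[
0\to V^m\fil_D\Omega^q_U+dV^m\fil_D\Omega^{q-1}_U\to\fil_DW_{m+1}\Omega^q_U\xrightarrow{R}\fil_{D/p}W_m\Omega^q_U\to0.
\]
\item Pull-back along a morphism $f$ of snc-pairs sends $\fil_D$ into $\fil_{f^*D}$.
\end{enumerate}
\end{thm}

\subsection{Cohomological description of the ramification subgroups}
Write
\[
H^{q+1}_{p^m}(U)=H^{q+1}_\et(U,\Z/p^m(q))=H^1_\et(U,W_m\Omega^q_{U,\log}).
\]
Let $\eta_i$ be the generic point of $E_i$ and $K_i$ the fraction field of $\sO^h_{X,\eta_i}$. For $D=\sum n_iE_i\ge0$, the subgroup $\fil^{\log}_DH^{q+1}_{p^m}(U)$ consists of the classes whose image in $H^{q+1}_\et(K_i,\Q_p/\Z_p(q))$ lies in $\fil^\bk_{n_i}$ for every $i$. Consider the complex of \'etale sheaves in degrees $0$ and $1$
\begin{equation}\label{eq:complex}
W_m\sF^{q,\bullet}_{X|D}=\bigl[Z_1\fil_DW_m\Omega^q_U\xrightarrow{1-C}\fil_DW_m\Omega^q_U\bigr].
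\end{equation}
Here $C$ is the Cartier operator and $Z_1$ denotes the kernel of $F^{m-1}d$ (see \S\ref{sec:C}). The second theorem is \cite[Thm.~1.3]{KM}.

\begin{thm}\label{thm:B}
Let $(X,E)$ be an snc-pair and let $D\in\Div_E(X)$ be effective. For all $m\ge1$ and $q\ge0$, restriction to $U$ induces an isomorphism
\[
\HH^1_\et(X,W_m\sF^{q,\bullet}_{X|D})\xrightarrow{\ \cong\ }\fil^{\log}_DH^{q+1}_{p^m}(U).
\]
\end{thm}

Both theorems are proved in \cite{KM} for $F$-finite $X$. Our argument also yields the functoriality of $\fil^{\log}_D$ and the global refined Swan conductor of \cite{KM}; see Corollary~\ref{cor:final}. We do not revisit the Lefschetz theorems of that paper.

\subsection{The method and earlier work}
Call an operator $\phi$ \emph{strict} if it preserves the filtration and every element of $\fil_D$ in its image is the image of an element of $\fil_D$. We show that all operators built from $d$, $F$, $V$ are strict. For a polynomial ring this is clear, because they are homogeneous for a grading which splits the filtration. Strictness then passes to \'etale extensions and filtered colimits, hence to regular local rings by Popescu's theorem.

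We use three instances. Strictness of $(V^m,dV^m)$ gives Theorem~\ref{thm:A}(4). Strictness of $F$ makes \eqref{eq:complex} well defined. Strictness of $F^{m-1}d$ shows that the obstruction to lowering $D$ by $E_i$ in Theorem~\ref{thm:B} is a section of a torsion-free sheaf on $E_i$. This obstruction does not change when $m$ is increased or when one passes to the generic point of $E_i$. Theorem~\ref{thm:B} follows from these two observations.

The proof in \cite[\S\S2--8]{KM} goes through the de Rham--Witt complex of a log scheme, the Geisser--Hesselholt description \cite{GH} of forms on power series rings, and descent from completions. It then compares graded pieces with those computed in the proof of \cite[Thm.~3.2]{Kato}, and globalizes by a local cohomology computation in dimension two. None of these steps is needed here. Our inputs are the classical facts listed in \S\ref{sec:facts}, Popescu's theorem, and Kato's theorem on symbols (Theorem~\ref{thm:Kato}), all of which \cite{KM} also uses. No result of \cite{KM} is assumed.

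Several ideas are borrowed. The grading is due to Deligne and Illusie \cite[I.2]{Ill}. Discarding unwanted homogeneous components is how \cite[\S4]{KM} treats power series in one variable. Reduction to affine space by \'etale coordinates goes back to \cite{Ill} and is used for forms with modulus by Shiho \cite{Sh2}. The passage to regular schemes follows \cite{Sh1}. For $q=0$, the map $F^{m-1}d$ is the known formula for the refined Swan conductor \cite{Mat,AS}, and Yatagawa works with it on sheaves of filtered Witt vectors (see \cite{Yat}). Proposition~\ref{prop:rho} is essentially the computation in \cite[\S9]{KM}, where it serves an application of Theorem~\ref{thm:B}; we use it to prove that theorem. The elementary Lemmas~\ref{lem:basic} and \ref{lem:symbols} also have counterparts in \cite{KM}. Ren and R\"ulling \cite{RR} study a complex of the same shape as \eqref{eq:complex} for a different filtration.

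\subsection{Layout of the paper}
Section~\ref{sec:fil} contains the formal properties of the filtration. In \S\ref{sec:strict} we prove strictness and deduce Theorem~\ref{thm:A}. The obstruction map is constructed in \S\ref{sec:C}. In \S\ref{sec:Kato} we prove Theorem~\ref{thm:B}, first for henselian discrete valuation rings and then in general.

\subsection{Notation}
All rings are commutative $\F_p$-algebras and all differential forms are absolute. Brackets $[\,\cdot\,]$ denote Teichm\"uller lifts, and $W_1\Omega^q=\Omega^q$. For $n\in\Z^r$ we write $x^n=\prod x_i^{n_i}$. Inequalities and integer parts of tuples are taken componentwise.

\section{The filtration and \'etale base change}\label{sec:fil}
In this section we define the filtration for rings and prove those of its properties which need no regularity.

\subsection{Classical facts}\label{sec:facts}
We use freely the identities $FV=VF=p$, $FdV=d$, $dF=pFd$, $V(\alpha F\beta)=V(\alpha)\beta$ and $F\dlog[u]=\dlog[u]$. We also need the following.

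\begin{enumerate}
\item[(a)] The functor $W_m\Omega^q$ commutes with filtered colimits and with localization. If $A\to B$ is \'etale, then so is $W_m(A)\to W_m(B)$, and for $s\le m$ one has
\[
W_m(B)\otimes_{W_m(A)}W_m\Omega^q_A\cong W_m\Omega^q_B,\qquad
W_m(B)\otimes_{W_m(A),F^{m-s}}W_s(A)\cong W_s(B).
\]
See \cite[0.1.5.8, I.1.10--1.14]{Ill}.

\item[(b)] For a regular ring $K$, the kernel of $R\colon W_{m+1}\Omega^q_K\to W_m\Omega^q_K$ is $V^m\Omega^q_K+dV^m\Omega^{q-1}_K$. Moreover
\[
Z_1W_m\Omega^q_K:=\Ker(F^{m-1}d\colon W_m\Omega^q_K\to\Omega^{q+1}_K)=F(W_{m+1}\Omega^q_K).
\]
See \cite[I.3]{Ill}.

\item[(c)] On a regular scheme $U$, the formula $CF=R$ defines a map $C\colon Z_1W_m\Omega^q_U\to W_m\Omega^q_U$, and there is an exact sequence of \'etale sheaves
\begin{equation}\label{eq:ASW}
0\to W_m\Omega^q_{U,\log}\to Z_1W_m\Omega^q_U\xrightarrow{1-C}W_m\Omega^q_U\to0.
\end{equation}
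See \cite[\S4]{KatoD}.

\item[(d)] For $K=\F_p[x_1^{\pm1},\dots,x_r^{\pm1},y_1,\dots,y_l]$, the ring $W_m\Omega^\bullet_K$ is graded by weights in $\Z[1/p]^r$. The weight of $[x^ay^b]$ is $a$. The map $d$ preserves weights, $F$ multiplies them by $p$, and $V$ divides them by $p$. See \cite[I.2]{Ill}.
\end{enumerate}

By Popescu's theorem \cite{Pop}, a regular $\F_p$-algebra is a filtered colimit of smooth ones. This is how (b) and (c), stated in the references for smooth schemes, extend to regular schemes (cf.\ \cite[\S2]{Sh1}).

\subsection{Witt vectors}
A \emph{marked ring} is a ring $A$ with a sequence $x_1,\dots,x_r$ of non-zero-divisors. We put $\pi=x_1\cdots x_r$ and $K=A_\pi$. For $n\in\Z^r$, let
\[
\fil_nW_m(K)=\Bigl\{\sum_{s=0}^{m-1}V^s[a_s]\ :\ a_s\in x^{-\fl{n/p^{m-1-s}}}A\Bigr\}.
\]

\begin{lem}\label{lem:witt}
One has $\fil_nW_m(K)=\sum_{s=0}^{m-1}V^s\bigl([x^{-\fl{n/p^{m-1-s}}}]\,W_{m-s}(A)\bigr)$. In particular, this set is a $W_m(A)$-module.
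\end{lem}
\begin{proof}
Denote the right side by $N_m$. The case $m=1$ is clear. For $m\ge2$, put $t=x^{-\fl{n/p^{m-1}}}$, so that $N_m=[t]W_m(A)+VN_{m-1}$. If $b=[b_0]+Vb'\in W_m(A)$, then $[t]b=[tb_0]+V([t^p]b')$. We have $[t^p]b'\in N_{m-1}$ because $p\fl{n/p^{m-1}}\le\fl{n/p^{m-2}}$. So $N_m$ is the set of sums $[a]+V\alpha$ with $a\in tA$ and $\alpha\in N_{m-1}$, and we conclude by induction.
\end{proof}

\subsection{Forms}
Let $W_m\Omega^\bullet_A(\log\pi)$ be the subring of $W_m\Omega^\bullet_K$ generated by the image of $W_m\Omega^\bullet_A$ and the $\dlog[x_i]$. Put
\[
\fil_nW_m\Omega^q_K=\fil_nW_m(K)\cdot W_m\Omega^q_A(\log\pi)+d(\fil_nW_m(K))\cdot W_m\Omega^{q-1}_A(\log\pi).
\]
By the Leibniz rule, $\fil_nW_m\Omega^\bullet_K$ is the smallest $W_m\Omega^\bullet_A(\log\pi)$-submodule of $W_m\Omega^\bullet_K$ which contains $\fil_nW_m(K)$ and is stable under $d$. It is unchanged if we multiply the $x_i$ by units or omit those $x_i$ which are units. Its formation commutes with filtered colimits of marked rings.

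\begin{lem}\label{lem:basic}
For a marked ring $A$ we have the following.
\begin{enumerate}
\item The groups $\fil_nW_m\Omega^q_K$ increase with $n$ and exhaust $W_m\Omega^q_K$.
\item $\fil_n\Omega^q_K=x^{-n}\Omega^q_A(\log\pi)$.
\item $R(\fil_nW_{m+1}\Omega^q_K)=\fil_{\fl{n/p}}W_m\Omega^q_K$.
\item $V(\fil_nW_m\Omega^q_K)\subset\fil_nW_{m+1}\Omega^q_K$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) holds because $W_m\Omega^q_K$ is the localization of $W_m\Omega^q_A$ at $[\pi]$. Item (2) is the Leibniz rule. For $q=0$, items (3) and (4) are immediate from the definition. In general, $\fil_nW_m\Omega^q_K$ is additively generated by the forms $a_0\,da_1\cdots da_s\,\lambda$. Here $\lambda$ is a product of $q-s$ forms $\dlog[x_i]$, one of the $a_k$ lies in $\fil_nW_m(K)$, and the others lie in $W_m(A)$. This gives (3). It also gives (4), since
\[
V(a_0\,da_1\cdots da_s\,\lambda)=V(a_0)\,dV(a_1)\cdots dV(a_s)\,\lambda.\qedhere
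\]
\end{proof}

\begin{lem}\label{lem:etale}
Let $A\to B$ be \'etale, and mark $B$ by the images of the $x_i$. Then
\[
W_m(B)\otimes_{W_m(A)}\fil_nW_m\Omega^q_{A_\pi}\xrightarrow{\ \cong\ }\fil_nW_m\Omega^q_{B_\pi}.
\]
\end{lem}
\begin{proof}
By (a), the map is an isomorphism if we drop $\fil_n$. Flatness of $W_m(B)$ over $W_m(A)$ therefore gives injectivity. Let $N^\bullet$ be the image. It is a module over $W_m\Omega^\bullet_B(\log\pi)=W_m(B)\cdot W_m\Omega^\bullet_A(\log\pi)$, and so it is stable under $d$ by the Leibniz rule. It remains to see that $N^0$ contains $\fil_nW_m(B_\pi)$. By (a), the group $W_{m-s}(B)$ is generated by products $F^s(b)a$ with $b\in W_m(B)$ and $a\in W_{m-s}(A)$. Since $V^s([t]F^s(b)a)=b\,V^s([t]a)$ for $t\in A_\pi$, Lemma~\ref{lem:witt} finishes the proof.
\end{proof}

\section{Strictness and goodness}\label{sec:strict}
We now prove the key property of the filtration and deduce Theorem~\ref{thm:A}. By an \emph{operator} we mean a map
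\[
\phi\colon M_K=\bigoplus_{k=1}^{e}W_{m_k}\Omega^{q_k}_K\longrightarrow W_m\Omega^q_K
\]
each of whose components is a composite of maps $d$, $F$, $V$. The restriction $R$ is not allowed. We filter $M_K$ componentwise.

\begin{defn}\label{def:strict}
A marked ring $A$ is \emph{strict} if, for all $n,n'\in\Z^r$, $m\ge 1$ and $q\ge0$,
\begin{enumerate}
\item $\phi(\fil_nM_K)=\phi(M_K)\cap\fil_nW_m\Omega^q_K$ for every operator $\phi$ with values in $W_m\Omega^q_K$;
\item $\fil_nW_m\Omega^\bullet_K\cdot\fil_{n'}W_m\Omega^\bullet_K\subset\fil_{n+n'}W_m\Omega^\bullet_K$;
\item $\fil_n\Omega^q_K$ is a flat $A$-module.
\end{enumerate}
\end{defn}

A filtered colimit of strict marked rings is strict, since filtered colimits preserve images, finite intersections and flatness.

\subsection{Polynomial algebras}

\begin{lem}\label{lem:poly}
The ring $P=\F_p[x_1,\dots,x_r,y_1,\dots,y_l]$, marked by the $x_i$, is strict.
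\end{lem}
\begin{proof}
Let $K=P_\pi$. Say that an element of $W_m\Omega^q_K$ of weight $w$ has \emph{order} $p^{m-1}w$. By (d), orders add under products and are preserved by $d$, $F$ and $V$. We claim that
\begin{equation}\label{eq:split}
\fil_nW_m\Omega^q_K\ \text{ is the sum of the homogeneous components of order }\ge-n.
\end{equation}

The group $W_m(P)$ is generated by the $V^s[x^ay^b]$ with $a,b\ge0$, and $\dlog[x_i]$ has order $0$. So only orders $\ge0$ occur in $W_m\Omega^\bullet_P(\log\pi)$. By Lemma~\ref{lem:witt}, only orders $\ge-n$ occur in $\fil_nW_m(K)$. This gives one inclusion.

For the other, (b) and induction on $m$ show that $W_m\Omega^\bullet_K$ is additively generated by the forms $V^s\epsilon$ and $dV^s\epsilon$, where $0\le s<m$ and
\[
\epsilon=[x^ay^b]\prod_{i\in I}\dlog[x_i]\prod_{k\in J}d[y_k]\in W_{m-s}\Omega^\bullet_K,\qquad a\in\Z^r,\ b\ge0.
\]
These generators are homogeneous of order $p^{m-1-s}a$. If this order is $\ge-n$, then $a\ge-\fl{n/p^{m-1-s}}$, and so $\epsilon\in\fil_nW_{m-s}\Omega^\bullet_K$. By Lemma~\ref{lem:basic}(4), $V^s\epsilon$ and $dV^s\epsilon$ lie in $\fil_nW_m\Omega^\bullet_K$. This proves \eqref{eq:split}.

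Condition (2) of Definition~\ref{def:strict} follows at once, as does the fact that operators preserve $\fil_n$. Suppose $\phi(\alpha)\in\fil_n$, and let $\alpha'$ be the sum of the components of $\alpha$ of order $\ge-n$. Then $\alpha'\in\fil_nM_K$ and $\phi(\alpha')=\phi(\alpha)$. This proves (1). Finally, $x^{-n}\Omega^q_P(\log\pi)$ is free over $P$.
\end{proof}

\subsection{Regular local rings}

\begin{lem}\label{lem:ascent}
If $A$ is strict and $A\to B$ is \'etale, then $B$ is strict.
\end{lem}
\begin{proof}
Conditions (2) and (3) follow from Lemma~\ref{lem:etale}. For (1), fix $\phi$ and choose $N$ with $N\ge2s$ for every length $s$ occurring in $\phi$, including the intermediate ones. Let $W_N(A)$ act on $W_s\Omega^\bullet_{A_\pi}$ through $F^{N-s}$. Then $F$ and $V$ are $W_N(A)$-linear. So is $d$, because $dF^{N-s}=p^{N-s}F^{N-s}d$ and $p^s$ kills $W_s\Omega^\bullet$. Hence $\phi$ is $W_N(A)$-linear for $A$, and likewise $W_N(B)$-linear for $B$.

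By (a) and Lemma~\ref{lem:etale}, the functor $W_N(B)\otimes_{W_N(A)}-$ carries $W_s\Omega^\bullet_{A_\pi}$ and its submodule $\fil_n$ to the corresponding modules for $B$. By linearity it carries $\phi$ to $\phi$. This functor is exact, so it preserves images and finite intersections. Thus (1) for $A$ implies (1) for $B$.
\end{proof}

\begin{thm}\label{thm:strict}
A regular local ring $A$, marked by part of a regular system of parameters, is strict.
\end{thm}
\begin{proof}
By Popescu's theorem, $A$ is a filtered colimit, along local homomorphisms, of local rings $(A_\nu,\fm_\nu)$ of smooth $\F_p$-schemes. We may assume that the $x_i$ lift compatibly to all the $A_\nu$. The lifts are linearly independent in $\fm_\nu/\fm_\nu^2$, since their images are so in $\fm_A/\fm_A^2$. As $\F_p$ is perfect, $\fm_\nu/\fm_\nu^2$ injects into $\Omega^1_{A_\nu}/\fm_\nu\Omega^1_{A_\nu}$. We can therefore choose $y_1,\dots,y_l\in A_\nu$ such that the $dx_i$ and $dy_k$ form a basis of $\Omega^1_{A_\nu}$. Then $A_\nu$ is a localization of an \'etale $\F_p[x,y]$-algebra, hence a filtered colimit of such algebras. It is strict by Lemmas~\ref{lem:poly} and \ref{lem:ascent}, and so is the colimit $A$.
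\end{proof}

\subsection{Global results}
Let $(X,E)$ be an snc-pair and $D=\sum n_iE_i$. Let $\Spec A\to X$ be \'etale, with each $E_i$ defined on $\Spec A$ by an element $x_i$. Since $A$ is normal, an element $a\in A_\pi$ satisfies $a^{p^s}\in x^{-n}A$ if and only if $a\in x^{-\fl{n/p^s}}A$. By Lemma~\ref{lem:etale}, the sheaf \eqref{eq:def} is therefore quasi-coherent in the Zariski and \'etale topologies, and its sections over $\Spec A$ are $\fil_nW_m\Omega^q_{A_\pi}$. Theorem~\ref{thm:strict} applies to its stalks. Thus the three conditions of Definition~\ref{def:strict} hold for these sheaves.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Item (1) is Lemma~\ref{lem:basic}(1), and (2) holds by definition. Item (3) is part of Theorem~\ref{thm:strict}. In (4), the map $R$ is surjective by Lemma~\ref{lem:basic}(3). By (b), its kernel is the intersection of $\fil_D$ with the image of the operator $(V^m,dV^m)$. Strictness of this operator gives the stated formula.

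For (5), if $x_i$ is a local equation of $E_i$, then $f^*x_i$ is locally a unit times a monomial in the equations of the components of $E'$. So $f^*$ sends $W_m\Omega^\bullet_X(\log E)$ into $W_m\Omega^\bullet_{X'}(\log E')$. It also sends $\fil_DW_m\sO_U$ into $\fil_{f^*D}W_m\sO_{U'}$, and (5) follows from \eqref{eq:def}.
\end{proof}

\section{The Cartier operator and the refined Swan conductor}\label{sec:C}
In this section we determine how the cohomology of \eqref{eq:complex} changes with $D$. We fix an snc-pair $(X,E)$ and integers $m\ge1$, $q\ge0$. All divisors are effective and supported on $E$, and all cohomology is \'etale. We abbreviate $W_m\sF^{q,\bullet}_{X|D}$ to $\sF_D$.

\subsection{The complex $\sF_D$}
Put $Z_1\fil_DW_m\Omega^q_U=\fil_DW_m\Omega^q_U\cap j_*Z_1W_m\Omega^q_U$. By (b) and strictness of $F$, this sheaf equals $F(\fil_DW_{m+1}\Omega^q_U)$. Since $CF=R$, Lemma~\ref{lem:basic}(3) gives
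\begin{equation}\label{eq:C}
C(Z_1\fil_DW_m\Omega^q_U)=\fil_{D/p}W_m\Omega^q_U\subset\fil_DW_m\Omega^q_U.
\end{equation}
So $\sF_D$ is well defined, and it is functorial by Theorem~\ref{thm:A}(5). Both of its terms are quasi-coherent $W_{m+1}\sO_X$-modules via $F$. They therefore have no higher cohomology on affine schemes.

\subsection{Lowering the modulus}

\begin{prop}\label{prop:rho}
Suppose $D/p\le D'\le D$. Then $F^{m-1}d$, applied in degree one, induces a map $\rho$ in an exact sequence
\[
0\to\HH^1(X,\sF_{D'})\to\HH^1(X,\sF_D)\xrightarrow{\rho}H^0\bigl(X,\fil_D\Omega^{q+1}_U/\fil_{D'}\Omega^{q+1}_U\bigr).
\]
The hypothesis holds whenever $D'=D-E_i\ge0$.
\end{prop}
\begin{proof}
By \eqref{eq:C}, the map $C$ is zero on $\sF_D/\sF_{D'}$. The differential of this quotient complex is thus the natural map
\[
Z_1\fil_DW_m\Omega^q_U/Z_1\fil_{D'}W_m\Omega^q_U\longrightarrow\fil_DW_m\Omega^q_U/\fil_{D'}W_m\Omega^q_U,
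\]
which is injective. If $\sG$ is its cokernel, then $\sF_D/\sF_{D'}\simeq\sG[-1]$. We obtain an exact sequence
\[
0\to\HH^1(X,\sF_{D'})\to\HH^1(X,\sF_D)\to H^0(X,\sG).
\]

It remains to show that $F^{m-1}d\colon\sG\to\fil_D\Omega^{q+1}_U/\fil_{D'}\Omega^{q+1}_U$ is injective. Let $\omega$ be a local section of $\fil_DW_m\Omega^q_U$ with $F^{m-1}d\omega\in\fil_{D'}$. By strictness, $F^{m-1}d\omega=F^{m-1}d\omega'$ locally, with $\omega'\in\fil_{D'}W_m\Omega^q_U$. Then $\omega-\omega'\in Z_1\fil_DW_m\Omega^q_U$, so $\omega$ vanishes in $\sG$.

The last assertion holds because $\fl{n/p}\le n-1$ for $n\ge1$.
\end{proof}

\begin{cor}\label{cor:T}
The restriction map $\HH^1(X,\sF_D)\to H^{q+1}_{p^m}(U)$ is injective. Its images $T^m_D$ increase with $D$ and exhaust $H^{q+1}_{p^m}(U)$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:A}(1), $\varinjlim_D\sF_D=j_*[Z_1W_m\Omega^q_U\to W_m\Omega^q_U]$. Since $j$ is affine and the terms are quasi-coherent, \eqref{eq:ASW} identifies this complex with $Rj_*W_m\Omega^q_{U,\log}$. As $X$ is Noetherian, we get $\varinjlim_D\HH^1(X,\sF_D)=H^{q+1}_{p^m}(U)$. The transition maps are injective by Proposition~\ref{prop:rho}, applied one component at a time.
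\end{proof}

From now on we regard $\rho$ as a map on $T^m_D$ with kernel $T^m_{D'}$. By construction it commutes with pull-back.

\subsection{Raising the length}
The map $V$ commutes with $F$ and $R$. Hence it preserves $Z_1$ and commutes with $C$, so it maps \eqref{eq:ASW} and \eqref{eq:complex} to their analogues of length $m+1$. On logarithmic forms, $V$ lifts a form and multiplies it by $p$. It therefore induces the usual transition map $\iota\colon H^{q+1}_{p^m}(U)\to H^{q+1}_{p^{m+1}}(U)$. From $F^mdV=F^{m-1}d$ we conclude that
\begin{equation}\label{eq:V}
\iota(T^m_D)\subset T^{m+1}_D\qquad\text{and}\qquad\rho\circ\iota=\rho.
\end{equation}

\section{Kato's filtration}\label{sec:Kato}
To prove Theorem~\ref{thm:B}, it remains to show that $T^m_D=\fil^{\log}_DH^{q+1}_{p^m}(U)$. We begin with the local case.

\subsection{Henselian discrete valuation fields}
Let $A$ be a henselian discrete valuation ring with uniformizer $\pi$ and fraction field $K$. Take $X=\Spec A$, let $E$ be the closed point, and write $T^m_n$ for $T^m_{nE}$. Put
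\[
H^{q+1}(K)\{p\}=H^{q+1}_\et(K,\Q_p/\Z_p(q))=\varinjlim_mH^{q+1}_{p^m}(K).
\]
Kato defines $\fil^\bk_nH^{q+1}(K)\{p\}$ by the vanishing of $\{\chi,1+\pi^{n+1}T\}$ over $A[T]^h[1/\pi]$, where the henselization is taken along $\pi$ \cite[Def.~2.1]{Kato}. We use this filtration only through the following result.

\begin{thm}[{Kato \cite[Thm.~3.2]{Kato}}]\label{thm:Kato}
Let $n,q\ge0$. The group $\fil^\bk_nH^1(K)\{p\}$ is the union, over all $m$, of the Artin--Schreier--Witt classes of the elements of $\fil_nW_m(K)$. The group $\fil^\bk_nH^{q+1}(K)\{p\}$ is generated by the symbols $\{\chi,u_1,\dots,u_q\}$ with $\chi\in\fil^\bk_nH^1(K)\{p\}$ and $u_k\in K^\times$.
\end{thm}

Let $\delta_m\colon W_m\Omega^q_K\to H^{q+1}_{p^m}(K)$ be the boundary map of \eqref{eq:ASW}. Since $X$ is affine, $T^m_n=\delta_m(\fil_nW_m\Omega^q_K)$. For $q=0$, $\delta_m$ is the Artin--Schreier--Witt map up to sign. Multiplication by $\lambda=\dlog[u_1]\cdots\dlog[u_q]$ commutes with $C$, so
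\begin{equation}\label{eq:symbol}
\delta_m(a\lambda)=\pm\{\delta_m(a),u_1,\dots,u_q\}\qquad(a\in W_m(K),\ u_k\in K^\times).
\end{equation}

\begin{lem}\label{lem:symbols}
The group $T^m_n$ is generated by the classes \eqref{eq:symbol} with $a\in\fil_nW_m(K)$. Consequently, $\fil^\bk_nH^{q+1}(K)\{p\}$ is the union over $m$ of the images of the $T^m_n$.
\end{lem}
\begin{proof}
We claim that $\fil_nW_m\Omega^\bullet_K$ is additively generated by the forms $a\lambda$ and $d(a\lambda)$, where $a\in\fil_nW_m(K)$ and $\lambda$ is a product of forms $\dlog[u]$ with $u\in K^\times$. These forms do lie in $\fil_n$. For $m=1$, the $a\lambda$ alone generate by Lemma~\ref{lem:basic}(2), because $\Omega^1_A$ is spanned by the $\dlog u$ with $u\in A^\times$. The claim follows by induction on $m$ from Theorem~\ref{thm:A}(4). Indeed, generators lift along $R$, and $V^m(a\lambda)=V^m(a)\lambda$.

Next, $\delta_m$ kills exact forms. To see this, note that $d\omega=FdV\omega$ lies in $Z_1$ and that $C(d\omega)=d(RV\omega)$. Since $(RV)^m=0$ on $W_m\Omega^\bullet_K$, we get
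\[
d\omega=(1-C)(1+C+\dots+C^{m-1})\,d\omega.
\]
This proves the first assertion. The second then follows from Theorem~\ref{thm:Kato}.
\end{proof}

\begin{thm}\label{thm:local}
For $m\ge1$ and $n,q\ge0$, the group $T^m_n$ is the inverse image of $\fil^\bk_nH^{q+1}(K)\{p\}$ in $H^{q+1}_{p^m}(K)$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:symbols}, $T^m_n$ maps into $\fil^\bk_n$. Conversely, suppose that $\chi\in H^{q+1}_{p^m}(K)$ maps into $\fil^\bk_n$. The same lemma gives $\iota^s\chi\in T^{m+s}_n$ for some $s\ge0$. By Corollary~\ref{cor:T}, there is a least $l\ge n$ with $\chi\in T^m_l$.

Suppose $l>n$, and consider the map $\rho$ for the divisors $lE$ and $(l-1)E$. Since $\iota^s\chi\in T^{m+s}_{l-1}$, \eqref{eq:V} gives $\rho(\chi)=\rho(\iota^s\chi)=0$. Then $\chi\in T^m_{l-1}$ by Proposition~\ref{prop:rho}, contrary to the choice of $l$.
\end{proof}

\subsection{The main result}
We return to an arbitrary snc-pair $(X,E)$ and an effective divisor $D=\sum n_iE_i$.

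\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $X_i=\Spec\sO^h_{X,\eta_i}$. Pull-back to $X_i$ sends $T^m_D$ into the group $T^m_{n_i}$ of $K_i$. So $T^m_D\subset\fil^{\log}_DH^{q+1}_{p^m}(U)$ by Theorem~\ref{thm:local}.

Conversely, let $\chi\in\fil^{\log}_DH^{q+1}_{p^m}(U)$. By Corollary~\ref{cor:T}, there is a minimal $D_1\ge D$ with $\chi\in T^m_{D_1}$. Suppose that some $E_i$ has multiplicity $l>n_i$ in $D_1$. Proposition~\ref{prop:rho}, applied to $D_1$ and $D_1-E_i$, gives a section $\rho(\chi)$ of
\[
\fil_{D_1}\Omega^{q+1}_U/\fil_{D_1-E_i}\Omega^{q+1}_U=\Omega^{q+1}_X(\log E)(D_1)\otimes_{\sO_X}\sO_{E_i}.
\]
By Theorem~\ref{thm:strict}, this sheaf is flat, hence torsion-free, on the integral scheme $E_i$. By Lemma~\ref{lem:etale}, pull-back to $X_i$ identifies its generic stalk with $\fil_l\Omega^{q+1}_{K_i}/\fil_{l-1}\Omega^{q+1}_{K_i}$.

The generic value of $\rho(\chi)$ is thus $\rho(\chi|_{K_i})$. This is zero, since $\chi|_{K_i}\in T^m_{n_i}\subset T^m_{l-1}$ by Theorem~\ref{thm:local}. Hence $\rho(\chi)=0$ and $\chi\in T^m_{D_1-E_i}$, which contradicts minimality. So $D_1=D$, and the theorem follows from Corollary~\ref{cor:T}.
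\end{proof}

Combining Theorem~\ref{thm:B} with Theorem~\ref{thm:A}(5), Proposition~\ref{prop:rho} and \eqref{eq:V}, we recover the following two results of \cite{KM}.

\begin{cor}\label{cor:final}
Let $D\in\Div_E(X)$ be effective.
\begin{enumerate}
\item Pull-back along a morphism $f\colon(X',E')\to(X,E)$ of snc-pairs sends $\fil^{\log}_DH^{q+1}_{p^m}(U)$ into $\fil^{\log}_{f^*D}H^{q+1}_{p^m}(U')$.
\item If $D/p\le D'\le D$, then $F^{m-1}d$ induces an injection
\[
\frac{\fil^{\log}_DH^{q+1}_{p^m}(U)}{\fil^{\log}_{D'}H^{q+1}_{p^m}(U)}\hookrightarrow H^0\bigl(X,\Omega^{q+1}_X(\log E)(D)\otimes_{\sO_X}\sO_{D-D'}\bigr),
\]
which is compatible with the transition maps in $m$.
\end{enumerate}
\end{cor}

\end{document}
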